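\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\Grzc}{\mathsf{Grz.2}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}

\title{Model Completions via Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
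\noindent Pitts' uniform interpolation theorem implies that the theory of Heyting algebras has a model completion. The axioms obtained in this way form an infinite list, computed from uniform interpolants. Darni\`ere and Junker isolated two simple properties of its models, called \emph{Density} and \emph{Splitting}. This leaves two questions: (1) is the model completion finitely axiomatizable, and do these two properties suffice? (2) does the same hold for the varieties of modal algebras in which intuitionistic logic is interpreted?

We answer both positively. A Heyting algebra is existentially closed if and only if it satisfies Density and Splitting. We also axiomatize the model completion for the weak excluded middle, so that all eight model completions of varieties of Heyting algebras are finitely axiomatizable. The proof first gives finite axiomatizations for Grzegorczyk algebras and Magari algebras, and then transfers them along the G\"odel--McKinsey--Tarski translation. As an application, the perfect subsets of the Cantor space form an existentially closed complete Heyting algebra, in which Pitts' quantifiers are actual joins and meets.
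\end{abstract}

\section{Introduction}

The model completion of Heyting algebras has its origin in Pitts' theorem \cite{Pitts} that intuitionistic propositional logic has uniform interpolation. Ghilardi and Zawadowski \cite{GZ97,GZ02} deduced from this theorem that the existentially closed Heyting algebras form an elementary class with quantifier elimination. These algebras thus relate to Heyting algebras as algebraically closed fields relate to fields. In view of Maksimova's classification of amalgamation \cite{Mak}, exactly eight varieties of Heyting algebras have a model completion. So does the variety of Magari algebras, which are the algebras of provability logic \cite{Shav,GZ02}.

These existence theorems say little about what the existentially closed algebras look like, since they supply one axiom for each finite system of equations and inequations. The search for intelligible axioms was taken up by Darni\`ere and Junker \cite{DJ}. Leaving aside the trivial and the Boolean variety, they introduced a Density axiom and a Splitting axiom for each of the other six. They proved that these axioms are necessary in all six cases, and sufficient in the four locally finite ones. Carai and Ghilardi \cite{CG} found a finite axiomatization for Brouwerian semilattices, which are again locally finite. For the variety of all Heyting algebras, Darni\`ere \cite{Dar} obtained an axiomatization by adding a third condition, the QE Property.

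To our knowledge, it has remained open whether the axioms of \cite{DJ}, or any finite set of axioms, suffice for the two varieties that are not locally finite: all Heyting algebras, and those satisfying $\neg a\vee\neg\neg a=1$. We know of no finite axiomatization for Magari algebras or Grzegorczyk algebras either. The present paper settles these cases. Its main result is as follows, where $a\lhd b$ abbreviates ``$a\le b$ and $b\to a=a$''.

\medskip
\noindent\textbf{Theorem.} \emph{A Heyting algebra is existentially closed if and only if it satisfies:}
\begin{itemize}
\item[(D)] \emph{if $a\neq1$ and $a\lhd c$, then there is $b\neq1$ with $a\lhd b\lhd c$;}
\item[(S)] \emph{if $a\neq1$ and $a\lhd b_1\wedge b_2$, then there are $a_1,a_2\neq1$ with}
\[a_1=a_2\to a\le b_1,\qquad a_2=a_1\to a\le b_2,\qquad a_1\vee a_2=b_1\vee b_2.\]
\end{itemize}

Our method comes from the analysis of the G\"odel--McKinsey--Tarski (GMT) translation by Conradie, Palmigiano and Zhao \cite{CPZ}. They explain the translation by an embedding into a Boolean algebra with operators: valuations travel forward along the embedding and backward along an adjoint. They use this to transfer correspondence and canonicity. We apply the same mechanism to solutions of systems of equations. A solution is assembled in the Boolean algebra, where definitions by cases are available, and the adjoint carries it back.

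Two difficulties arise. First, finitely many modal axioms need not yield finitely many Heyting axioms, because the elements of a Boolean envelope are Boolean combinations of unbounded length. We therefore need modal axioms that speak only about open elements. Second, the known consequences of (D) and (S) concern finite subalgebras, and the parameters of a system need not lie in one. We show that the axioms give a lifting property for every finite \emph{sublattice}, and that this property suffices to carry out a bounded bisimulation construction inside the given algebra. Neither uniform interpolation nor amalgamation is assumed in the proof.

Section~\ref{sec:prelim} introduces the varieties and the axioms. Section~\ref{sec:gmt} reviews the translations, and Section~\ref{sec:template} gives a template for transferring model completions along them. Sections~\ref{sec:lift} and~\ref{sec:qe} establish the hypothesis of the template by axiomatizing the modal model completions. Section~\ref{sec:main} contains the transfer and the application to the Cantor space, and Section~\ref{sec:concl} concludes.

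\section{Preliminaries on the varieties and their model completions}\label{sec:prelim}

For the standard facts on modal and intuitionistic logic recalled here, see \cite{CZ}.

\subsection{Algebraic and relational semantics}

Let $\HA$ be the variety of Heyting algebras and $\KC$ its subvariety defined by $\neg a\vee\neg\neg a=1$. The variety $\KM$ of Kuznetsov--Muravitsky algebras consists of the Heyting algebras with an operation $\Box$ that preserves finite meets and satisfies $a\le\Box a$, $\Box a\to a=a$ and $\Box a\le b\vee(b\to a)$.

By a \emph{modal algebra} we mean a Boolean algebra with an operation $\Diamond$ that preserves finite joins and satisfies $\Diamond\Diamond a\le\Diamond a$. Put $\Box a=\neg\Diamond\neg a$, $\Diamond^+a=a\vee\Diamond a$ and $\Box^+a=a\wedge\Box a$. We consider three varieties of modal algebras:
\begin{itemize}
\item $\Grz$ (Grzegorczyk algebras), defined by $a\le\Diamond a$ and $a\le\Diamond(a\wedge\neg\Diamond(\neg a\wedge\Diamond a))$;
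\item $\Grzc$, the subvariety of $\Grz$ defined by $\Diamond\Box a\le\Box\Diamond a$;
\item $\GL$ (Magari algebras), defined by $\Diamond a=\Diamond(a\wedge\neg\Diamond a)$.
\end{itemize}
Throughout, $\W$ is one of these, and the first two are called the \emph{reflexive cases}. Define
\[\mu(a)=\begin{cases}a\wedge\neg\Diamond(\neg a\wedge\Diamond a)&\text{in the reflexive cases,}\\ a\wedge\neg\Diamond a&\text{if }\W=\GL.\end{cases}\]
Then $\W$ satisfies
\begin{equation}\label{eq:mu}
\Diamond a=\Diamond\mu(a)\qquad\text{and}\qquad a\le\Diamond^+\mu(a).
\end{equation}

By the J\'onsson--Tarski theorem, we may regard a modal algebra $\A$ as a field of subsets of a transitive frame $(X,R)$, with $\Diamond C=\{x\mid xRy\text{ for some }y\in C\}$. In the reflexive cases $R$ is reflexive. Members of $\A$ are called \emph{admissible} sets. We write $x\le y$ if $x=y$ or $xRy$, and $\dn C$ for $\Diamond^+C$. A tuple of elements of $\A$ defines a Kripke model on $X$. All Kripke models below arise in this way from algebras in $\W$.

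A finite poset is \emph{convergent} if each element lies below exactly one maximal element. The \emph{finite frames} of $\Grz$, $\Grzc$ and $\GL$ are, respectively, the finite posets, the finite convergent posets and the finite strict partial orders. Each variety is generated by the powerset algebras of its finite frames.

A map $g\colon Q\to P$ of posets is a \emph{p-morphism} if it is monotone and $g(u)\le s$ implies $s=g(u')$ for some $u'\ge u$. A surjective p-morphism of finite posets sends maximal elements to maximal elements, and its image is convergent if its domain is.

\subsection{Model completions}

An algebra is \emph{existentially closed} in a variety if every finite system of equations and inequations with parameters in the algebra that is solvable in an extension within the variety is solvable in the algebra itself.

We use two standard facts \cite{CK}. First, a theory extending the equations of a variety is its \emph{model completion} iff it has quantifier elimination and every algebra of the variety embeds into one of its models. Its models are then exactly the existentially closed algebras. Second, a theory has quantifier elimination iff any two of its models with a common subalgebra satisfy the same formulas with parameters in that subalgebra. We allow the one-element algebra, which is existentially closed and satisfies all the axioms below vacuously.

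\subsection{Density and Splitting}\label{ssec:axioms}

Let (D) and (S) be as in the introduction, and let (S$'$) be (S) with the additional hypothesis $b_1\vee b_2\vee\neg\neg a=1$. These are the order duals of axioms of Darni\`ere and Junker \cite{DJ}.

An element $a$ of a modal algebra $\A$ is \emph{open} if $a\le\Box a$. The open elements are the admissible up-sets. They form a Heyting algebra $O(\A)$, with $a\to b=\Box^+(\neg a\vee b)$.

\begin{definition}\label{def:rich}
We fix a row of the following table.
\begin{center}
\begin{tabular}{c|c|c}
$\V$&$\W$&$\Gamma$\\\hline
$\HA$&$\Grz$&(D), (S)\\
$\KC$&$\Grzc$&(D), (S$'$)\\
$\KM$&$\GL$&(S)
\end{tabular}
\end{center}
An algebra $\A\in\W$ is \emph{rich} if $O(\A)\models\Gamma$.
\end{definition}

Taking complements turns the axioms into statements about admissible down-sets. For such sets write $G\ll F$ if $G\subseteq F=\dn(F\setminus G)$. The axioms then read:
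\begin{itemize}
\item[(D)] if $G\ll F\neq\varnothing$, then there is $F'\neq\varnothing$ with $G\ll F'\ll F$;
\item[(S)] if $G_1\cup G_2\ll F\neq\varnothing$, then there are $F_1,F_2\neq\varnothing$ with
\[G_1\subseteq F_1=\dn(F\setminus F_2),\qquad G_2\subseteq F_2=\dn(F\setminus F_1),\qquad F_1\cap F_2=G_1\cap G_2.\]
\end{itemize}
The additional hypothesis of (S$'$) becomes $G_1\cap G_2\cap\Diamond\Box F=\varnothing$.

\section{The GMT translations}\label{sec:gmt}

\subsection{Brief history}

McKinsey and Tarski \cite{MT46,MT48} proved G\"odel's translation faithful by representing each Heyting algebra, in dual form, inside a closure algebra. The work of Blok and Esakia identified Grzegorczyk algebras as the exact modal counterpart of Heyting algebras (see \cite[Chapter~9]{CZ}). Kuznetsov and Muravitsky \cite{KM} established the corresponding connection between $\KM$ and $\GL$; see also \cite{Esa}. The formulation in terms of adjoint maps acting on valuations, which we use below, is that of \cite[Sections~4 and~5]{CPZ}.

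\subsection{Semantic analysis}

For $\A\in\W$, the inclusion $e\colon O(\A)\to\A$ has the right adjoint $\iota\colon a\mapsto\Box^+a$, and $\iota\circ e$ is the identity. If $\W=\GL$, we equip $O(\A)$ with the restriction of $\Box$.

Conversely, let $\bH\in\V$, and let $e\colon\bH\to B(\bH)$ be the embedding of its lattice reduct into its Boolean envelope. This embedding has a right adjoint, given by
\begin{equation}\label{eq:iota}
\iota\Big(\bigwedge_{i<n}(\neg e(a_i)\vee e(b_i))\Big)=\bigwedge_{i<n}(a_i\to b_i).
\end{equation}
On $B(\bH)$ put $\Box=e\circ\iota$ in the reflexive cases, and $\Box=e\circ\Box^{\bH}\circ\iota$ if $\V=\KM$. The following is known; see \cite[Chapters~8 and~9]{CZ} for the reflexive cases and \cite{KM,Esa} for the third.

\begin{prop}\label{prop:known}
If $\A\in\W$, then $O(\A)\in\V$. If $\bH\in\V$, then $B(\bH)\in\W$, and $e$ is an isomorphism of $\bH$ onto $O(B(\bH))$.
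\end{prop}

An embedding $\A\to\A'$ restricts to an embedding $O(\A)\to O(\A')$. An embedding $\bH\to\bH'$ extends to a Boolean embedding $B(\bH)\to B(\bH')$, which preserves $\Box$ by \eqref{eq:iota}.

The translation $\tau$ commutes with $0,1,\wedge,\vee$ and, for $\KM$, with $\Box$. Its other clauses are
\[\tau(p)=\Box^+p,\qquad\tau(\varphi\to\psi)=\Box^+(\neg\tau(\varphi)\vee\tau(\psi)).\]
For every term $\varphi$, every tuple $\bar a$ in $O(\A)$ and every tuple $\bar b$ in $\A$,
\begin{equation}\label{eq:ab}
\tau(\varphi)(e\bar a)=e(\varphi(\bar a))\qquad\text{and}\qquad\tau(\varphi)(\bar b)=e(\varphi(\iota\bar b)).
\end{equation}
The second identity is an immediate induction on $\varphi$, and the first is its instance $\bar b=e\bar a$. These are conditions (a) and (b) of \cite[Proposition~4.1]{CPZ}.

\section{A template for transferring model completions}\label{sec:template}

In \cite{CPZ}, the identities \eqref{eq:ab} transfer the validity of inequalities. They apply equally to arbitrary first-order formulas. For a first-order formula $\theta$ in the language of $\V$, let $\tau\theta$ result from replacing each equation $\varphi=\psi$ by $\tau(\varphi)=\tau(\psi)$.

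\begin{lemma}\label{lem:fo}
For all $\A\in\W$ and $\bar b$ in $\A$, we have $\A\models\tau\theta(\bar b)$ iff $O(\A)\models\theta(\iota\bar b)$. In particular, the rich algebras are axiomatized over $\W$ by the finite set $\tau\Gamma$.
\end{lemma}
\begin{proof}
By induction on $\theta$. The atomic case follows from \eqref{eq:ab} and the injectivity of $e$. The quantifier case follows from the surjectivity of $\iota$.
\end{proof}

\begin{prop}\label{prop:template}
If $\tau\Gamma$ axiomatizes the model completion of $\W$ over $\W$, then $\Gamma$ axiomatizes the model completion of $\V$ over $\V$.
\end{prop}
\begin{proof}
Let $\bH\in\V$. By hypothesis $B(\bH)$ embeds into a rich $\A$. Hence $\bH$ embeds into $O(\A)$, which belongs to $\V$ and satisfies $\Gamma$.

Now let $\bH_1,\bH_2\in\V$ satisfy $\Gamma$, and let $\bar a$ be a tuple in a common subalgebra $\bH_0$. Then $B(\bH_1)$ and $B(\bH_2)$ are rich, and $B(\bH_0)$ is a common subalgebra of them. For every formula $\theta$ we obtain
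\[
\begin{array}{ccc}
\bH_1\models\theta(\bar a)&&\bH_2\models\theta(\bar a)\\
\Updownarrow&&\Updownarrow\\
B(\bH_1)\models\tau\theta(e\bar a)&\Longleftrightarrow&B(\bH_2)\models\tau\theta(e\bar a).
\end{array}
\]
The vertical equivalences hold by Lemma~\ref{lem:fo}, and the horizontal one by quantifier elimination for rich algebras. So $\Gamma$ has quantifier elimination over $\V$.
\end{proof}

\section{Density and Splitting in the Boolean setting}\label{sec:lift}

In this section we show that there are enough rich algebras, and we establish their lifting property.

\subsection{Embedding into rich algebras}

The Heyting counterparts of the next proposition are due to Darni\`ere and Junker \cite{DJ}.

\begin{prop}\label{prop:embed}
Every algebra in $\W$ embeds into a rich algebra.
\end{prop}
\begin{proof}
Let $(X,R)$ be a finite frame of $\W$. We first solve a single instance of an axiom, with parameters in $\mathcal P(X)$, in an extension $\pi^{-1}\colon\mathcal P(X)\to\mathcal P(X')$, where $X'$ is again a finite frame of $\W$.

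\emph{Splitting.} Let $G_1\cup G_2\ll F\neq\varnothing$, and put $C=F\setminus(G_1\cup G_2)$, which is nonempty. Let $X'=(X\setminus C)\cup(C\times\{1,2\})$, with the obvious projection $\pi$, and let $F_i=G_i\cup(C\times\{i\})$. Define
\[xR'y\quad\text{iff}\quad\pi(x)R\pi(y)\text{ and, if }y\in C\times\{i\},\text{ then }x\in F_i.\]
Each $F_i$ is closed under $R'$-predecessors, so $R'$ is transitive. The two copies of a point are unrelated, so $R'$ is a partial order or a strict partial order, as $R$ is. Since $\pi^{-1}(F)=F_1\cup F_2$, every $R$-successor of $\pi(x)$ is the image of an $R'$-successor of $x$. Hence $\pi^{-1}$ is an embedding of modal algebras.

Every point of $G_i$ lies below a point of $C$, so $F_i=\dn(C\times\{i\})$. Moreover $C\times\{i\}\subseteq\pi^{-1}(F)\setminus F_{3-i}\subseteq F_i$ and $F_1\cap F_2=G_1\cap G_2$. Thus $F_1,F_2$ solve the instance.

If $\W=\Grzc$, convergence could fail only at a point below both copies of a maximal point $m$ of $X$ with $m\in C$. Since $m\in\Box F$, such a point would belong to $G_1\cap G_2\cap\Diamond\Box F$. This set is empty by the hypothesis of (S$'$).

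\emph{Density} (reflexive cases). Let $G\ll F\neq\varnothing$. No maximal element of $F$ is in $G$. For each maximal element $m$ of $F$ add a new point $m'$, whose strict successors are the points $y\ge m$ of $X$ and whose strict predecessors are the points of $G$ below $m$. This gives a poset $X'$, which is convergent if $X$ is. The map $\pi$ that fixes $X$ and sends $m'$ to $m$ is a p-morphism. If $F'$ consists of $G$ and the new points, then $F'\ne\varnothing$ and $G\ll F'\ll\pi^{-1}(F)$.

The hypotheses of the axioms and the conditions on their witnesses are quantifier-free. Iterating the two constructions and taking the union of the resulting chain therefore embeds $\mathcal P(X)$ into a rich algebra.

Finally, let $\A\in\W$. A finite part of its diagram amounts to one equation $\varphi=1$ and finitely many inequations $\psi_i\neq1$. Each inequality $\Box^+\varphi\le\psi_i$ fails in $\A$, and hence at a point of a model on a finite frame of $\W$. In the submodel generated by that point, $\varphi$ holds everywhere. The disjoint union of these submodels satisfies the given part of the diagram, which is therefore satisfiable in a rich algebra. Compactness completes the proof.
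\end{proof}

\subsection{Lifting colourings}

For the rest of this section, $\A\in\W$ is a rich algebra of subsets of $(X,R)$. A set $C$ is \emph{convex} if $\dn C\setminus C$ is a down-set.

\begin{lemma}\label{lem:cut}
Let $C$ be nonempty, convex and admissible.
\begin{enumerate}
\item Let $G_1,G_2$ be admissible down-sets with $G_1\cup G_2=\dn C\setminus C$. If $\W=\Grzc$, assume also that $G_1\cap G_2=\varnothing$ or $\Box\dn C=\varnothing$. Then $C$ has a partition into nonempty admissible sets $C_1,C_2$ with $\dn C_i=C_i\cup G_i$.
\item In the reflexive cases, let $G\subseteq\dn C\setminus C$ be an admissible down-set. Then $C$ has a partition into nonempty admissible sets $C_1,C_2$ with $\dn C_1=C_1\cup G$ and $\dn C_2=\dn C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F=\dn C$, so that $F\setminus C\ll F$.

1. Take $F_1,F_2$ from the Splitting axiom and put $C_i=C\cap F_i$. Since $F_1\cup F_2=F$ and $F_1\cap F_2=G_1\cap G_2$, these sets partition $C$. Also $F_1\cap G_2\subseteq F_1\cap F_2\subseteq G_1$, so $F_1=C_1\cup G_1$. If $x\in F_1$, then $x\le y\le z$ for some $y\in F\setminus F_2$ and $z\in C$. As $F_2$ is a down-set, $z\in C_1$. Hence $\dn C_1=F_1$, and in particular $C_1\neq\varnothing$. The case of $C_2$ is symmetric.

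2. By (D), choose $F'\neq\varnothing$ with $F\setminus C\ll F'\ll F$, and put $E=F'\cap C$. Then $\dn E=F'$ and $\dn E\setminus E=F\setminus C$, so $E$ is nonempty and convex. Every point of $F'$ lies below a point outside $F'$, so $\Box F'=\varnothing$. Apply item~1 to $E$ with $G_1=G$ and $G_2=F\setminus C$. This gives a nonempty admissible $C_1\subseteq E$ with $\dn C_1=C_1\cup G$. The set $C_2=C\setminus C_1$ contains $F\setminus F'$, so $\dn C_2=F$.
\end{proof}

\begin{definition}
A \emph{colouring} is a monotone surjection $f\colon X\to P$ onto a finite poset, with admissible fibres. It is \emph{cofinal} if each $x\in X$ lies below some $y$ with $f(y)$ maximal in $P$. Given $g\colon Q\to P$, a \emph{full lift} of $f$ along $g$ is a colouring $h\colon X\to Q$ such that $g\circ h=f$ and, for all $x\in X$ and $u\in Q$,
\begin{equation}\label{eq:full}
h(x)\le u\ \text{ and }\ x\in\dn f^{-1}(g(u))\quad\Longrightarrow\quad x\in\dn h^{-1}(u).
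\end{equation}
\end{definition}

Colourings are not required to be p-morphisms. They correspond to finite bounded sublattices of $O(\A)$, which need not be closed under implication. Their fibres are convex.

\begin{theorem}[Lifting]\label{thm:lift}
Let $f\colon X\to P$ be a colouring and $g\colon Q\to P$ a surjective p-morphism of finite posets. If $\W=\GL$, assume that the fibres of $g$ are antichains. If $\W=\Grzc$, assume that $Q$ is convergent and $f$ is cofinal. Then $f$ has a full lift along $g$.
\end{theorem}
\begin{proof}
We argue by induction on $|Q|$, using the elementary reductions of de Jongh and Troelstra \cite{dJT}. If $g$ is injective, then it is an isomorphism and $g^{-1}\circ f$ is a full lift.

Otherwise, let $s$ be maximal among the elements of $P$ with more than one preimage, and put $Z=\{u\mid g(u)>s\}$. Since $g$ is a p-morphism and is injective on $Z$, every element of $g^{-1}(s)$ lies below every element of $Z$. We choose $u_1,u_2\in g^{-1}(s)$ as follows.
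\begin{itemize}
\item[($\alpha$)] If $g^{-1}(s)$ has a greatest element, call it $u_2$, and let $u_1$ be maximal among the others. The set of strict successors of $u_2$ is $Z$, and that of $u_1$ is $Z\cup\{u_2\}$.
\item[($\beta$)] Otherwise, let $u_1,u_2$ be distinct maximal elements of $g^{-1}(s)$. Both have $Z$ as their set of strict successors.
\end{itemize}
Only ($\beta$) occurs if $\W=\GL$.

Let $Q_1=Q\setminus\{u_1\}$, and put $v\le_1w$ iff either $v\le w$, or $v\le u_1$ and $w=u_2$. By the description of the successors, this is a partial order, and the map $g_2\colon Q\to Q_1$ that sends $u_1$ to $u_2$ and fixes the rest is a p-morphism. We have $g=g_1\circ g_2$, where the restriction $g_1\colon Q_1\to P$ of $g$ is a surjective p-morphism. The additional hypotheses pass to $g_1$ and $Q_1$. By induction, $f$ has a full lift $h_1$ along $g_1$.

If $\W=\Grzc$, then $h_1$ is cofinal. Indeed, let $u$ be maximal above $h_1(x)$. Then $g_1(u)$ is the only maximal element above $f(x)$. Cofinality of $f$ gives $x\in\dn f^{-1}(g_1(u))$, and fullness gives $x\in\dn h_1^{-1}(u)$.

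Put $C=h_1^{-1}(u_2)$ and, for $i=1,2$,
\[G_i=\dn C\cap h_1^{-1}\big(\{v\in Q\setminus\{u_1,u_2\}\mid v<u_i\text{ in }Q\}\big).\]
These are admissible down-sets with union $\dn C\setminus C$. In case ($\alpha$), apply Lemma~\ref{lem:cut}(2) with $G=G_1$. In case ($\beta$), apply Lemma~\ref{lem:cut}(1). Its side condition for $\Grzc$ holds: if $Z=\varnothing$, then $u_1,u_2$ are maximal and convergence of $Q$ gives $G_1\cap G_2=\varnothing$; if $Z\neq\varnothing$, then no point of $\dn C$ has a maximal $h_1$-colour, and cofinality gives $\Box\dn C=\varnothing$.

Let $h$ take the value $u_i$ on $C_i$ and agree with $h_1$ outside $C$. Then $h$ is onto $Q$, its fibres are admissible, and $g_2\circ h=h_1$. In both cases,
\begin{equation}\label{eq:Ci}
\dn C_i=\{x\in\dn C\mid h(x)\le u_i\}\qquad(i=1,2).
\end{equation}
To see that $h$ is monotone, let $x\le y$. If $y\in C$, use \eqref{eq:Ci}. If $y\notin C$, then $h_1(x)\le h(y)$ in $Q$. This suffices when $x\notin C$. When $x\in C$, it gives $h(y)\in Z$, so that $h(y)$ is above both $u_1$ and $u_2$.

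Finally, let $h(x)\le u$ and $x\in\dn f^{-1}(g(u))$. Then $h_1(x)\le_1g_2(u)$, so $x\in\dn h_1^{-1}(g_2(u))$ by fullness of $h_1$. If $u\notin\{u_1,u_2\}$, this set is $\dn h^{-1}(u)$. If $u=u_i$, it is $\dn C$, and \eqref{eq:Ci} gives $x\in\dn h^{-1}(u)$.
\end{proof}

\begin{remark}
If $f$ is itself a p-morphism, then so is every full lift. In the reflexive cases, Theorem~\ref{thm:lift} then reduces to the embedding property of \cite{DJ} for finite extensions of finite subalgebras. For arbitrary colourings, condition \eqref{eq:full} takes the place of the p-morphism condition. This is what allows us to do without local finiteness.
\end{remark}

\section{Quantifier elimination in the Boolean setting}\label{sec:qe}

In this section we obtain solutions of systems of equations and inequations from full lifts. The way in which modal depth is traded against the length of chains of types is taken from the semantic proofs of uniform interpolation by Shavrukov \cite{Shav}, Ghilardi and Zawadowski \cite{GZ02}, and especially Visser \cite{Vis}. Those proofs build a new Kripke model. Here the valuation has to be found on the given frame, and it has to be admissible.

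\subsection{Types and profiles}

Fix finite tuples of variables $\bar p,\bar q$. For points $x,y$ of possibly different models, write $x\sim_ny$ if they satisfy the same formulas in $\bar p$ of modal depth at most $n$. This relation has finitely many classes, each defined by a formula in $\bar p$ of depth at most $n$. Let $T_n$ contain one such formula for each class. Its members are the \emph{$n$-types}.

For a finite set $\Theta$ of formulas, let $\Theta^\sharp=\Theta\cup\{\neg\theta\wedge\Diamond\theta\mid\theta\in\Theta\}$ in the reflexive cases, and $\Theta^\sharp=\Theta$ if $\W=\GL$. The \emph{$\Theta$-profile} of a point $x$ is the pair $s=(s^-,s^+)$, where
\[s^-=\{\theta\in\Theta^\sharp\mid x\Vdash\Diamond\theta\},\qquad s^+=\{\theta\in\Theta^\sharp\mid x\Vdash\Diamond^+\theta\}.\]
Put $|s|=|s^-|+|s^+|$, and write $s\prec r$ if $r^+\subseteq s^-$. A profile $s$ is \emph{reflexive} if $s\prec s$, that is, if $s^-=s^+$. In the reflexive cases every profile is reflexive.

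\begin{lemma}\label{lem:prof}\leavevmode
\begin{enumerate}
\item The relation $\prec$ is transitive and antisymmetric. If $s\prec r$ and $s\neq r$, then $|r|<|s|$. If $xRy$, and $s,r$ are the profiles of $x,y$, then $s\prec r$.
\item If $\theta\in\Theta$ and $x\Vdash\mu(\theta)$, then every point with the same profile as $x$ satisfies $\theta$. If moreover $\W=\GL$, this profile is irreflexive.
\item If $\Theta=T_0\cup\dots\cup T_K$, then any two points with the same irreflexive profile are $\sim_K$-equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $s\prec r$, then $r^-\subseteq r^+\subseteq s^-\subseteq s^+$. This gives the first two assertions. The third follows from the transitivity of $R$.

2. In the reflexive cases, a point with the profile of $x$ satisfies $\Diamond\theta$ and refutes $\neg\theta\wedge\Diamond\theta$, so it satisfies $\theta$. If $\W=\GL$, the profile $s$ of $x$ has $\theta\in s^+\setminus s^-$, which gives both assertions.

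3. Here necessarily $\W=\GL$. If $x$ has the irreflexive profile $s$, then $x\Vdash t\wedge\neg\Diamond t$ for some $t\in\Theta$. The $K$-type $t'$ of $x$ implies $t$, so $x\Vdash\mu(t')$. Apply item~2.
\end{proof}

\subsection{Solving systems in rich algebras}

Let $\Sigma$ be a finite set of modal formulas in $\bar p,\bar q$ that contains these variables and is closed under subformulas. We take $\Diamond$ as the primitive modality. The \emph{$\Sigma$-type} $\tp(y)$ of a point $y$ is the set of members of $\Sigma$ true at $y$.

\begin{theorem}\label{thm:solve}
There is a number $K$, depending only on $\Sigma$ and $\W$, with the following property. Let $\A,\A'\in\W$ with $\A$ rich, let $\bar a$ be in $\A$, and let $\bar a',\bar b'$ be in $\A'$. Suppose that the models $(X,\bar a)$ and $(X',\bar a')$ realize the same $K$-types. Then there is $\bar b$ in $\A$ such that $(X,\bar a,\bar b)$ and $(X',\bar a',\bar b')$ realize the same $\Sigma$-types.
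\end{theorem}

\begin{proof}
We write $R$ for the relations of both frames. Let $\Phi$ consist of the formulas $\alpha$ with $\Diamond\alpha\in\Sigma$, together with $\chi$ and $\Box\chi$ for every complete conjunction $\chi$ of literals in $\bar p,\bar q$. For $y\in X'$, let $\delta(y)$ be its $\Phi$-profile. Put
\[K=4|\Phi^\sharp|+3,\qquad n(d)=2|d|+2\quad\text{for }d\in\delta(X').\]
Thus $2\le n(d)<K$, and by Lemma~\ref{lem:prof}(1),
\begin{equation}\label{eq:drop}
d\prec d'\text{ and }d\neq d'\quad\Longrightarrow\quad n(d')\le n(d)-2.
\end{equation}

For $x\in X$, let $f(x)$ be its $(T_0\cup\dots\cup T_K)$-profile. Order $P=f(X)$ by $s\le s'$ iff $s=s'$ or $s\prec s'$. Then $f\colon X\to P$ is a colouring.

Let $Q$ be the set of triples $(s,d,\ell)$ such that $s\in P$, $d\in\delta(X')$, the map $\ell\colon f^{-1}(s)\to\tp(X')$ is constant on $\sim_K$-classes, and the following conditions hold:
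\begin{itemize}
\item[(Q1)] some $y\in X'$ with $\delta(y)=d$ satisfies $\Diamond t$ for all $t\in T_{n(d)}\cap s^-$;
\item[(Q2)] for each $x\in f^{-1}(s)$ there is $y\in X'$ with $\delta(y)=d$, $\tp(y)=\ell(x)$ and $y\sim_{n(d)}x$;
\item[(Q3)] if $s$ is reflexive, then so is $d$.
\end{itemize}
The set $Q$ is finite. Put $(s,d,\ell)<(s',d',\ell')$ iff $s\prec s'$, $d\prec d'$, and
\[(s,d)\neq(s',d')\ \text{ in the reflexive cases},\qquad s\neq s'\ \text{ if }\W=\GL.\]
By Lemma~\ref{lem:prof}(1), this is a strict partial order. The map $g\colon Q\to P$ given by $g(s,d,\ell)=s$ is monotone, and its fibres are antichains if $\W=\GL$. We verify the remaining hypotheses of Theorem~\ref{thm:lift} in four claims.

\medskip\noindent\textbf{Claim 1.} \emph{Let $z\in X'$, $s\in P$ and $n=n(\delta(z))$. Suppose that $x\sim_{n+1}z$ for all $x\in f^{-1}(s)$, and that $s$ is irreflexive if $\W=\GL$. Then the triple $[s,z]:=(s,\delta(z),\ell)$, where $\ell$ has constant value $\tp(z)$, belongs to $Q$.}

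\smallskip
The point $z$ witnesses (Q2). It also witnesses (Q1), because $\Diamond t$ has depth at most $n+1$ for $t\in T_n$. Condition (Q3) is automatic in the reflexive cases and vacuous otherwise.

\medskip\noindent\textbf{Claim 2.} \emph{Let $s\in P$, $y\in X'$ and $d=\delta(y)$. If $y\Vdash\Diamond t$ for all $t\in T_{n(d)}\cap s^+$, then $Q$ contains a triple $(s,d',\ell)$ with $d\prec d'$.}

\smallskip
We use induction on $|d|$. Put $n=n(d)$. The $n$-type of each $x\in f^{-1}(s)$ belongs to $s^+$. So we can choose $y_x$ with $yRy_x$ and $y_x\sim_nx$, depending only on the $n$-type of $x$. Note that $d\prec\delta(y_x)$.

Suppose that $\delta(y_x)=d$ for all $x\in f^{-1}(s)$. As this fibre is nonempty, $d\prec d$. Then $(s,d,x\mapsto\tp(y_x))$ belongs to $Q$, with $y$ witnessing (Q1), and we are done.

Otherwise, fix $x$ such that $z=y_x$ has profile $d'\neq d$. By \eqref{eq:drop}, $z\sim_{n(d')+1}x$. If $s$ is reflexive, then $x$ satisfies $\Diamond t$ for every $t\in T_{n(d')}\cap s^+$, and hence so does $z$. The induction hypothesis applies to $z$, and transitivity of $\prec$ gives the claim. If $s$ is irreflexive, then all points of $f^{-1}(s)$ are $\sim_K$-equivalent by Lemma~\ref{lem:prof}(3), and Claim~1 provides the triple $[s,z]$.

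\medskip\noindent\textbf{Claim 3.} \emph{The map $g$ is a surjective p-morphism.}

\smallskip
Let $u=(s,d,\ell)\in Q$ and $s<s'$. Then $(s')^+\subseteq s^-$, so Claim~2 applies to $s'$ and the point $y$ given by (Q1). It yields an element of $Q$ above $u$ with first coordinate $s'$.

For surjectivity, let $s=f(x)$, and use the hypothesis of the theorem to choose $y\in X'$ with $y\sim_Kx$. If $s$ is reflexive, Claim~2 applies to $s$ and $y$, since $n(\delta(y))<K$. Otherwise $[s,y]\in Q$ by Lemma~\ref{lem:prof}(3) and Claim~1.

\medskip\noindent\textbf{Claim 4.} \emph{If $\W=\Grzc$, then $Q$ is convergent and $f$ is cofinal.}

\smallskip
Each point of $X'$ satisfies $\Diamond\Box\chi$ for exactly one complete conjunction $\chi$ of literals in $\bar p,\bar q$. Existence follows from the McKinsey law $\Box\Diamond a\le\Diamond\Box a$, which holds in $\Grz$, and uniqueness from its converse. So each $u=(s,d,\ell)\in Q$ determines a unique $\chi$ with $\Box\chi\in d^-$, and comparable elements determine the same $\chi$. We show that the elements determining a given $\chi$, if there are any, have a greatest member.

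Let $u$ be such an element, and let $\chi_0$ be the part of $\chi$ in the variables $\bar p$. Take any $x\in f^{-1}(s)$ and take $y$ as in (Q2). There is $z$ with $yRz\Vdash\Box\chi$. Since $x\sim_2y$, there is also $x'$ with $xRx'\Vdash\Box\chi_0$.

A point satisfying $\Box\chi$ agrees on all formulas in $\bar p,\bar q$ with the one-point reflexive model of $\chi$. The same holds for $\Box\chi_0$ and formulas in $\bar p$. Hence $f(x')$, $\delta(z)$ and $\tp(z)$ depend only on $\chi$. Moreover, profiles record which complete conjunctions hold at successors. So every point with profile $f(x')$ satisfies $\Box\chi_0$, and every point with profile $\delta(z)$ satisfies $\Box\chi$.

Therefore $u_\chi=[f(x'),z]$ belongs to $Q$ by Claim~1, and by (Q2) it is the only element of $Q$ with its first two coordinates. Since $s\prec f(x')$ and $d\prec\delta(z)$, we get $u\le u_\chi$. This proves convergence. It also shows that $f(x')=g(u_\chi)$ is maximal in $P$. As $g$ is surjective, the argument applies to every $x\in X$, so $f$ is cofinal.

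\medskip\noindent\textbf{The solution.} By Theorem~\ref{thm:lift}, $f$ has a full lift $h\colon X\to Q$. For $x\in X$ with $h(x)=(s,d,\ell)$, put $\lambda(x)=\ell(x)$. Define
\[b_j=\{x\in X\mid q_j\in\lambda(x)\}.\]
These sets are admissible, since $\lambda(x)$ depends only on $h(x)$ and the $K$-type of $x$. We show by induction on $\varphi\in\Sigma$ that, in $(X,\bar a,\bar b)$,
\begin{equation}\label{eq:truth}
x\Vdash\varphi\quad\text{iff}\quad\varphi\in\lambda(x).
\end{equation}
For $q_j$ this is the definition, and for $p_i$ it follows from (Q2). The Boolean steps hold because $\lambda(x)$ is the $\Sigma$-type of a point of $X'$. So let $\varphi=\Diamond\alpha$. Write $h(x)=u=(s,d,\ell)$ and $n=n(d)$, and choose $y$ for $x$ as in (Q2).

Suppose that $xRx'$ and $\alpha\in\lambda(x')$. Let $h(x')=u'=(s',d',\ell')$, so that $u\le u'$. We have $d\prec d'$: if $u<u'$, this holds by definition, and if $u=u'$, then $xRx'$ gives $s\prec s$ and (Q3) applies. By (Q2) for $x'$, we have $\alpha\in(d')^+\subseteq d^-$. Hence $y\Vdash\Diamond\alpha$, that is, $\Diamond\alpha\in\lambda(x)$.

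Conversely, suppose that $\Diamond\alpha\in\lambda(x)$. We need an $R$-successor $x''$ of $x$ with $\alpha\in\lambda(x'')$. In the reflexive cases we may assume $\alpha\notin\lambda(x)$, as otherwise $x$ itself will do. By \eqref{eq:mu}, there is $z$ with $yRz\Vdash\mu(\alpha)$. Put $d'=\delta(z)$, so that $d\prec d'$. Lemma~\ref{lem:prof}(2) gives $d\neq d'$: in the reflexive cases because $y\nVdash\alpha$, and for $\GL$ because $d'$ is irreflexive. Hence $n(d')+1\le n-1$ by \eqref{eq:drop}.

Let $t$ be the $(n-1)$-type of $z$. Since $y\Vdash\Diamond t$ and $x\sim_ny$, by \eqref{eq:mu} there is $x'$ with $xRx'\Vdash\mu(t)$. Put $s'=f(x')$, so that $s\prec s'$. By Lemma~\ref{lem:prof}(2), every point of $f^{-1}(s')$ satisfies $t$. If $\W=\GL$, then $s'$ is moreover irreflexive, and hence different from $s$. By Claim~1, $u'=[s',z]$ belongs to $Q$, and $u<u'$.

The point $x'$ shows that $x\in\dn f^{-1}(g(u'))$. By fullness, there is $x''\ge x$ with $h(x'')=u'$. Since $u'\neq u$, we have $x''\neq x$, and so $xRx''$. Also $\alpha\in\tp(z)=\lambda(x'')$. This proves \eqref{eq:truth}.

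By \eqref{eq:truth}, every $\Sigma$-type realized in $X$ is realized in $X'$. For the converse, let $z\in X'$ have $K$-type $t$. By hypothesis $t$ is realized in $X$, so by \eqref{eq:mu} some $x\in X$ satisfies $\mu(t)$. By Lemma~\ref{lem:prof}(2) and Claim~1, $[f(x),z]\in Q$. As $h$ is surjective, $\lambda$ takes the value $\tp(z)$.
\end{proof}

\begin{theorem}[Modal model completions]\label{thm:modal}
For each row of Definition~\ref{def:rich}, the finite set $\tau\Gamma$ axiomatizes the model completion of $\W$ over $\W$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fo} and Proposition~\ref{prop:embed}, it remains to prove quantifier elimination. Let $\theta(\bar p,\bar q)$ be quantifier-free, and let $\Sigma$ be as above and contain all terms of $\theta$. The truth of $\theta$ at a tuple depends only on the set of $\Sigma$-types realized in the corresponding model. By Theorem~\ref{thm:solve}, for tuples $\bar a$ in rich algebras, the truth of $\exists\bar q\,\theta(\bar a,\bar q)$ therefore depends only on the set $\{t\in T_K\mid t(\bar a)\neq0\}$. Since $T_K$ is finite, $\exists\bar q\,\theta$ is equivalent in all rich algebras to one Boolean combination of the equations $t=0$, $t\in T_K$.
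\end{proof}

\section{Model completions via translation}\label{sec:main}

\subsection{The transfer}

\begin{theorem}[Model completions via translation]\label{thm:main}
Over the equations of the respective variety, the model completion
\begin{enumerate}
\item of $\HA$ is axiomatized by \textup{(D)} and \textup{(S)};
\item of $\KC$ is axiomatized by \textup{(D)} and \textup{(S$'$)};
\item of $\KM$ is axiomatized by \textup{(S)}.
\end{enumerate}
In each case these axioms characterize the existentially closed algebras.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:modal} and Proposition~\ref{prop:template}.
\end{proof}

\begin{cor}
If a variety of Heyting algebras has a model completion, then that model completion is finitely axiomatizable.
\end{cor}
\begin{proof}
There are eight such varieties \cite{Mak,GZ02}. The trivial case is clear, and the Boolean case is axiomatized by the absence of atoms. The other four locally finite cases are finitely axiomatized in \cite{DJ}. The remaining two varieties are $\HA$ and $\KC$.
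\end{proof}

We also obtain an analogue of the Blok--Esakia theorem for existential closedness. It does not require the modal algebra to be generated by its open elements.

\begin{cor}
An algebra $\A\in\W$ is existentially closed in $\W$ iff $O(\A)$ is existentially closed in $\V$. An algebra $\bH\in\V$ is existentially closed in $\V$ iff $B(\bH)$ is existentially closed in $\W$.
\end{cor}
\begin{proof}
By Theorems~\ref{thm:modal} and~\ref{thm:main}, both sides of the first equivalence say that $O(\A)\models\Gamma$. The second follows by Proposition~\ref{prop:known}.
\end{proof}

\begin{remark}
The existence of the model completions of $\HA$, $\KC$ and $\GL$ was known \cite{GZ02}, as were uniform interpolation for $\Grz$ \cite{Vis} and the necessity of the axioms in items 1 and 2 of Theorem~\ref{thm:main} \cite{DJ}. The contribution of Theorems~\ref{thm:modal} and~\ref{thm:main} is the sufficiency of finitely many axioms. In particular, the QE Property can be omitted from the axiomatization in \cite{Dar}.
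\end{remark}

\subsection{An existentially closed complete Heyting algebra}

The two axioms can be checked directly in concrete algebras. Call a subset of the Cantor space \emph{perfect} if it is closed and has no isolated points; the empty set is included.

The closure of any union of perfect sets is perfect. So the perfect sets form a complete lattice under inclusion, in which binary joins are unions and the meet of $F$ and $G$ is the largest perfect subset of $F\cap G$. The set $\cl(F\setminus G)$ is perfect, and it is the least perfect $E$ with $F\subseteq G\cup E$. Hence the perfect sets under \emph{reverse} inclusion form a complete Heyting algebra $\bH_{\mathrm{perf}}$.

\begin{prop}\label{prop:perf}
The Heyting algebra $\bH_{\mathrm{perf}}$ is existentially closed.
\end{prop}
\begin{proof}
We check the axioms in the form given in Section~\ref{ssec:axioms}, with topological closure in place of $\dn$. Thus $G\ll F$ means that $G$ is a nowhere dense subset of $F$. It suffices to obtain $F_1\cap F_2=G_1\cap G_2$ as sets, since the corresponding lattice meets are then equal.

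Fix a compatible metric, and let $G\ll F\neq\varnothing$. Partition $F\setminus G$ into at least two nonempty sets $V_0,V_1,\dots$ that are clopen in $F$. If $G=\varnothing$, there are finitely many pieces. Otherwise there are infinitely many, and by subdividing them we arrange that their diameters tend to $0$. In that case their distances to $G$ tend to $0$ by compactness. Also, every neighbourhood of a point of $G$ contains infinitely many pieces, since $F\setminus G$ is dense in $F$.

For (D), note that each $V_n$ is a Cantor set, and choose a nonempty perfect set $E_n$ nowhere dense in it. Then $F'=\cl(\bigcup_nE_n)=G\cup\bigcup_nE_n$ is nonempty and perfect, and $G\ll F'\ll F$.

For (S), let $G=G_1\cup G_2$. We distribute the pieces between two sets $U_1,U_2$. First put $V_0$ into $U_1$ and $V_1$ into $U_2$. For each nonempty $G_i$, choose a sequence $(z^i_k)_{k\ge1}$ in $G_i$ all of whose tails are dense in $G_i$. Going through the pairs $(i,k)$ one at a time, put into $U_i$ an unused piece contained in the ball of radius $1/k$ around $z^i_k$. Finally, put each remaining piece $V_n$ into a $U_i$ for which the distance from $V_n$ to $G_i$ is least, the distance to $\varnothing$ being infinite.

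If $U_i$ has infinitely many pieces, their distances to $G_i$ tend to $0$. Moreover $G_i\subseteq\cl U_i$. Hence $F_i:=\cl U_i=U_i\cup G_i$, and this set is nonempty and perfect. We have $F_1\cap F_2=G_1\cap G_2$ and $U_i\subseteq F\setminus F_{3-i}\subseteq F_i$, which gives (S). Now apply Theorem~\ref{thm:main}.
\end{proof}

Pitts' theorem \cite{Pitts} assigns to each intuitionistic formula $\varphi(\bar p,q)$ formulas $E_\varphi(\bar p)$ and $A_\varphi(\bar p)$ such that, for every $\psi$ not containing $q$,
\[\vdash\varphi\to\psi\ \text{ iff }\ \vdash E_\varphi\to\psi,\qquad\qquad\vdash\psi\to\varphi\ \text{ iff }\ \vdash\psi\to A_\varphi.\]
Po{\l}acik \cite{Pol} showed that these operations differ from quantification over the open sets of a dense-in-itself metric space. They do agree with quantification over $\bH_{\mathrm{perf}}$.

\begin{cor}
For every $\varphi(\bar p,q)$ and every $\bar a$ in $\bH_{\mathrm{perf}}$,
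\[E_\varphi(\bar a)=\bigvee_{b\in\bH_{\mathrm{perf}}}\varphi(\bar a,b)\qquad\text{and}\qquad A_\varphi(\bar a)=\bigwedge_{b\in\bH_{\mathrm{perf}}}\varphi(\bar a,b).\]
\end{cor}
\begin{proof}
Since $\vdash\varphi\to E_\varphi$, the element $E_\varphi(\bar a)$ is an upper bound of the elements $\varphi(\bar a,b)$. Let $c$ be any upper bound. The algebra obtained by freely adjoining a generator $q$ to $\bH_{\mathrm{perf}}$ retracts onto $\bH_{\mathrm{perf}}$, and so is an extension of it. By Proposition~\ref{prop:perf}, $\varphi(\bar a,q)\le c$ holds in this extension.

Hence there are a formula $\gamma(\bar p,r,\bar r')$ without $q$ and a tuple $\bar c'$ such that $\gamma(\bar a,c,\bar c')=1$ and $\vdash\varphi\to(\gamma\to r)$. Then $\vdash E_\varphi\to(\gamma\to r)$, so $E_\varphi(\bar a)\le c$.

Similarly, $A_\varphi(\bar a)$ is a lower bound. For any lower bound $c$, the same argument gives such a $\gamma$ with $\vdash\gamma\wedge r\to\varphi$. Thus $\vdash\gamma\wedge r\to A_\varphi$, and $c\le A_\varphi(\bar a)$.
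\end{proof}

\section{Conclusions and further directions}\label{sec:concl}

\subsection*{Contributions.}
Density and Splitting axiomatize the model completion of Heyting algebras. Variants of these axioms do the same for $\KC$, $\KM$, $\Grz$, $\Grzc$ and $\GL$. None of the six varieties is locally finite. The step beyond the locally finite setting is the lifting theorem for monotone colourings. The adjunction behind the GMT translation, as analysed in \cite{CPZ}, then lets one construction with non-persistent valuations serve all six varieties.

\subsection*{Further directions.}
The proof of Proposition~\ref{prop:template} uses little about the signature, so it is a candidate for other Heyting algebras with operators. What such an application needs is a modal model completion axiomatized by conditions on open elements. Here this rests on \eqref{eq:mu}, which lets us choose witnesses in sets that are differences of open elements. We do not know a substitute for expansions with an independent accessibility relation.

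\end{document}
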